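\documentclass[a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\PG}{PG}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newtheorem{proposition}[definition]{Proposition}

\def\F{\mathbb{F}}
\def\C{\mathcal{C}}
\def\S{\mathcal{S}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}

\title{A short proof of a characterisation of translation hyperovals\\ by their sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of D'haeseleer and Van de Voorde, which recognises the translation hyperovals of $\PG(2,q^k)$ in the Andr\'e/Bruck-Bose representation from the way their direction sets meet lines. A congruence shows that the $(q-1)$-secants to the direction set never meet, and linear algebra then shows that the affine point set is the graph of a semilinear map. No classification of linear sets is needed. The original theorem assumes $q\geq 16$; we also obtain it for $q=4$ and $q=8$.
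\end{abstract}

\section{Introduction}
We write $\PG(n,q)$ for the projective space of dimension $n$ over $\F_q$. Throughout, $q=2^h$.

A set of points of $\PG(2,q)$ with no three on a line is an \emph{arc}, and an arc of size $q+2$ is a \emph{hyperoval}. A hyperoval $H$ is a \emph{translation hyperoval} with \emph{axis} $\ell$ if $\ell$ is a bisecant and the elations with axis $\ell$ that stabilise $H$ are transitive on $H\setminus\ell$. These hyperovals were determined by Payne \cite{Payne}.

In \cite{BJ}, Barwick and Jackson described the translation hyperovals of $\PG(2,q^2)$ by incidence conditions on the planes of $\PG(4,q)$. D'haeseleer and Van de Voorde \cite{DV} extended this description to $\PG(2,q^k)$ by means of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DV}}]\label{main}
Let $q=2^h$ with $h\geq4$, let $k\geq2$, and let $H_\infty$ be the hyperplane at infinity of $\PG(2k,q)$. Assume that $\Q$ consists of $q^k$ affine points, that its direction set $D\subseteq H_\infty$ has size $q^k-1$, and that $|D\cap l|\in\{0,1,3,q-1\}$ for all lines $l$. Then the following hold.
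\begin{itemize}
\item[(1)] The set $D$ is an $\F_2$-linear set of pseudoregulus type.
\item[(2)] For a suitable Desarguesian spread $\S$ of $H_\infty$, two points of the line at infinity $\ell_\infty$ complete $\Q$ to a translation hyperoval of the Andr\'e/Bruck-Bose plane $\P(\S)\cong\PG(2,q^k)$.
\end{itemize}
Conversely, let $q>4$ and $k\geq 2$, and take a translation hyperoval of $\PG(2,q^k)$, with its axis as $\ell_\infty$. In the Andr\'e/Bruck-Bose representation in $\PG(2k,q)$, the direction set of its $q^k$ affine points is an $\F_2$-linear set of pseudoregulus type, which meets each line in $0$, $1$, $3$ or $q-1$ points.
\end{theorem}

To our knowledge, the only earlier proof is the one in \cite{DV}. It shows by a case analysis that the $(q-1)$-secants to $D$ are disjoint, and by an induction in the Barlotti-Cofman representation that $D$ is linear. It then counts the $(q-1)$-secants and constructs their transversal spaces, first for $k=2$ and then in general. Finally, it obtains coordinates from the classification of linear sets of pseudoregulus type by Lunardon, Marino, Polverino and Trombetti \cite[Theorems 3.7 and 3.12]{LMPT}.

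We keep the first two intermediate statements, but prove disjointness by a congruence modulo $q-4$, and linearity by drawing two parallelograms. We then find the coordinates directly, by writing the underlying vector space as a direct sum of mutually isomorphic $(q-1)$-secants. The pseudoregulus and the spread can both be read off from these coordinates. Our proof of (1) and (2) relies on no outside result. For the converse we use Payne's theorem, as is done in \cite{DV}.

Section \ref{prel} fixes the notation and describes the standard example. Section \ref{proof} contains the proof of Theorem \ref{main}. In Section \ref{small}, which that proof does not need, we treat $q=4$ and $q=8$ and return to the result of Barwick and Jackson. Statement numbers in \cite{DV} and \cite{LMPT} refer to the arXiv versions.

\section{Preliminaries}\label{prel}
Let $V$ be a vector space of dimension $2k$ over $\F_q$, where $h,k\geq2$. We regard the vectors of $V$ as the affine points of $\PG(2k,q)$, and we identify the subspaces of $H_\infty=\PG(V)$ with the $\F_q$-subspaces of $V$. Angle brackets denote $\F_q$-spans. Two distinct affine points $x,y$ determine the \emph{direction} $\langle x+y\rangle\in H_\infty$.

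\subsection{Linear sets}
An additive subgroup $U$ of $V$ of order $2^r$ defines the \emph{$\F_2$-linear set} $L_U=\{\langle u\rangle\mid u\in U\setminus\{0\}\}$ of \emph{rank} $r$. This is also the set of directions determined by $U$. We call $U$ and $L_U$ \emph{scattered} if distinct non-zero vectors of $U$ define distinct points.

\begin{definition}[{\cite[Definition 3.1]{LMPT}}]
A scattered $\F_2$-linear set $D$ of rank $hk$ in $H_\infty$ is of \emph{pseudoregulus type} if it has a family of $\frac{q^k-1}{q-1}$ pairwise disjoint $(q-1)$-secants such that exactly two $(k-1)$-spaces of $H_\infty$ miss $D$ and meet all lines of the family.
\end{definition}

The next lemma is known (see \cite[Theorem 3.5]{LMPT} and \cite[Proposition 3.17]{DV}). We include its proof for completeness.

\begin{lemma}\label{model}
Let $V=X\oplus Y$, and let $g:X\to Y$ be a semilinear bijection whose companion automorphism $\sigma$ has fixed field $\F_2$. Put $U=\{x+g(x)\mid x\in X\}$. Then $L_U$ is of pseudoregulus type, and it meets each line in $0$, $1$, $3$ or $q-1$ points.
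\end{lemma}
\begin{proof}
If $x_1,\dots,x_r\in X$ are independent, then $\sum a_i(x_i+g(x_i))$ lies in $U$ exactly when $a_i^\sigma=a_i$ for all $i$, that is, when all $a_i\in\F_2$. The case $r=1$ shows that $U$ is scattered; its rank is $hk$. The case $r=2$ shows that a line through two points of $L_U$ is either a $3$-secant or one of the lines $s_x=\langle x,g(x)\rangle$, $x\in X\setminus\{0\}$.

There is one line $s_x$ for each point $\langle x\rangle$ of $X$, and these $\frac{q^k-1}{q-1}$ lines are pairwise disjoint. Since $U\cap s_x=\{ax+a^\sigma g(x)\mid a\in\F_q\}$, each is a $(q-1)$-secant, whose two remaining points lie in $X$ and $Y$. So $X$ and $Y$ miss $L_U$ and meet every $s_x$. Any $(k-1)$-space with these two properties has $\frac{q^k-1}{q-1}$ points in $X\cup Y$. It is therefore contained in $X\cup Y$, and so equals $X$ or $Y$.
\end{proof}

\subsection{The Andr\'e/Bruck-Bose construction}
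An $\F_q$-linear identification of $V$ with $\F_{q^k}^2$ turns the one-dimensional $\F_{q^k}$-subspaces into a \emph{Desarguesian spread} $\S$ of $H_\infty$. The affine points of the plane $\P(\S)$ are the vectors of $V$, its affine lines are the cosets of the elements of $\S$, and the elements of $\S$ are the points of $\ell_\infty$. Thus $\P(\S)\cong\PG(2,q^k)$, with $(x,y)\in\F_{q^k}^2$ corresponding to $(1,x,y)$. The elations with axis $\ell_\infty$ are the translations of $V$.

For an additive permutation $g$ of $\F_{q^k}$, put
\[H(g)=\{(1,t,g(t))\mid t\in\F_{q^k}\}\cup\{(0,1,0),(0,0,1)\}.\]
If $g(t)=t^{2^j}$ with $\gcd(j,hk)=1$, then $H(g)$ is a translation hyperoval with axis $\ell_\infty$. Indeed, its affine points form an additive group, and the slopes $g(t)/t=t^{2^j-1}$, $t\neq0$, are distinct and non-zero. The following result will be used only in Subsection \ref{converse}.

\begin{result}[Payne \cite{Payne}; see also \cite{Hou}]\label{payne}
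If $g$ is an additive permutation of $\F_{q^k}$ and $H(g)$ is a hyperoval, then $g(t)=ct^{2^j}$ with $c\neq0$ and $\gcd(j,hk)=1$.
\end{result}

\section{The proof of the main theorem}\label{proof}
Until the end of Subsection \ref{spread}, $\Q$ and $D$ satisfy the hypotheses of Theorem \ref{main}. After a translation, we may assume that $0\in\Q$.

\subsection{Two $(q-1)$-secants never meet}
We begin with \cite[Lemma 3.2]{DV}, and follow the count given there.

\begin{lemma}\label{cap}
An affine line contains at most two points of $\Q$.
\end{lemma}
\begin{proof}
Suppose that an affine line $l$ contains $t\geq3$ points of $\Q$, and let $N$ be the number of planes joining $l$ to a point of $\Q\setminus l$. In each of these planes $\Q$ determines at least $t+1\geq4$ directions, so its line at infinity is a $(q-1)$-secant. The plane is covered by $q$ parallel lines whose direction is not in $D$, so it has at most $q$ points of $\Q$. Counting the points of $\Q\setminus l$, and the points of $D$ other than the direction of $l$, we get
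\[q^k-t\leq N(q-t),\qquad N(q-2)\leq q^k-2.\]
Adding these gives $N(t-2)\leq t-2$. So $N\leq1$, and the first inequality contradicts $k\geq2$.
\end{proof}

It follows that for each $x\in\Q$ the map $y\mapsto\langle x+y\rangle$ from $\Q\setminus\{x\}$ to $D$ is injective. As both sets have size $q^k-1$, it is bijective. Hence
\begin{equation}\label{count}
|\Q\cap(x+W)|=1+|D\cap W|\quad\text{for all }x\in\Q\text{ and all subspaces }W\text{ of }V.
\end{equation}

\begin{proposition}\label{skew}
Distinct $(q-1)$-secants to $D$ have no point in common.
\end{proposition}
\begin{proof}
Suppose that two of them, $l$ and $m$, lie in a plane $\alpha$ of $H_\infty$. Put $s=|D\cap\alpha|$ and choose $P\in D\cap(l\setminus m)$. The line $l$ has $q-2$ points of $D$ besides $P$. At least $q-2$ further lines join $P$ to a point of $D\cap m$, and each of them has at least two points of $D$ besides $P$. So $s\geq1+3(q-2)\geq2q$, and by \eqref{count} the affine $3$-space $0+\alpha$ contains more than $2q$ points of $\Q$.

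Let $n$ be any line of $\alpha$. Our $3$-space is the union of $q$ cosets of $n$, so one of these cosets contains at least three points of $\Q$. By \eqref{count}, $|D\cap n|\geq2$. Thus every line of $\alpha$ has $3$ or $q-1$ points of $D$, and both numbers are congruent to $3$ modulo $q-4$. Count $D\cap\alpha$ along the $q+1$ lines of $\alpha$ through a point of $l\setminus D$, and then along those through $P$. This gives
\[3(q+1)\equiv s\equiv1+2(q+1)\pmod{q-4}.\]
So $q-4$ divides $q$, which is false for $q\geq16$.
\end{proof}

\subsection{The set $\Q$ is closed under addition}
By \eqref{count}, a plane through three points of $\Q$ contains $4$ or $q$ points of $\Q$. We call it \emph{long} in the second case, which occurs when its line at infinity is a $(q-1)$-secant. By Proposition \ref{skew}, \emph{no affine line lies in two long planes}. The next lemma is a vector form of \cite[Lemma 3.6]{DV}.

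\begin{lemma}\label{parallelogram}
If a plane contains exactly four points $x,y,z,w$ of $\Q$, then $w=x+y+z$.
\end{lemma}
\begin{proof}
By \eqref{count}, the line through $z$ parallel to $xy$ contains a second point of $\Q$, which can only be $w$. Likewise, $w$ is on the line through $y$ parallel to $xz$. These two lines meet in $x+y+z$.
\end{proof}

\begin{proposition}\label{group}
The set $\Q$ is an additive subgroup of $V$.
\end{proposition}
\begin{proof}
Since $0\in\Q$, it suffices to show that $x+y+z\in\Q$ for distinct $x,y,z\in\Q$. By Lemma \ref{parallelogram}, we may assume that the plane $\gamma$ through these points is long. Put $v=x+y$ and choose $w\in\Q\setminus\gamma$. The plane through $x,y,w$ meets $\gamma$ in the line $xy$, so it is not long, and hence $w+v\in\Q$. The plane through $w,w+v,z$ meets $\gamma$ in the line $z+\langle v\rangle$, so it is not long either. Hence $w+(w+v)+z=x+y+z$ lies in $\Q$.
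\end{proof}

From now on we write $U$ for the group $\Q$. Then $D=L_U$, and $U$ is scattered by Lemma \ref{cap}.

\subsection{The set $\Q$ is the graph of a semilinear map}\label{graph}
Fix $\omega\in\F_q$ with $\omega^2\notin\{0,1,\omega,\omega+1\}$, for instance a primitive element. Since $U$ is scattered, $U\cap\omega U=\{0\}$. (This observation also underlies the bound on scattered subspaces in \cite{BL}.) As $|U|^2=|V|$, we have
\[V=U\oplus\omega U\]
as additive groups. Let $\pi:V\to U$ be the projection with kernel $\omega U$.

Call an $\F_q$-subspace $W$ \emph{split} if $\pi(W)\subseteq W$. This is equivalent to $W=(U\cap W)\oplus\omega(U\cap W)$, and hence to $|W|=|U\cap W|^2$. In particular, no point of $H_\infty$ is split, because $q>4$, and the split lines of $H_\infty$ are exactly the $(q-1)$-secants. Sums and intersections of split subspaces are clearly split. Therefore:
\begin{equation}\label{absorb}
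\text{a $(q-1)$-secant that meets a split subspace is contained in it.}
\end{equation}

The next statement is obtained in \cite[Lemma 3.9]{DV} by counting, following ideas from \cite{LV}.

\begin{lemma}\label{exists}
Every non-zero $u\in U$ lies in a $(q-1)$-secant.
\end{lemma}
\begin{proof}
Write $\omega^2u=a+\omega b$ with $a,b\in U$. Suppose that $u,a,b$ are dependent over $\F_2$. Then they lie in the $\F_2$-span of $u$ and some $u'\in U\setminus\{0,u\}$. The vectors $u,u'$ are independent over $\F_q$, since $U$ is scattered. Comparing coefficients of $u$ gives $\omega^2\in\{0,1,\omega,\omega+1\}$, a contradiction. So $\langle u,a,b\rangle=\langle u,b\rangle$ contains at least seven points of $D$, and is a $(q-1)$-secant.
\end{proof}

For $(q-1)$-secants $L$ and $M$, an \emph{isomorphism} $L\to M$ is an $\F_q$-linear bijection that maps $U\cap L$ onto $U\cap M$. We construct isomorphisms by the diagonal argument familiar from semisimple modules.

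\begin{lemma}\label{iso}
Let $L\neq M$ be $(q-1)$-secants, and let $u\in U\cap L$ and $v\in U\cap M$ be non-zero. Then some isomorphism $L\to M$ maps $u$ to $v$.
\end{lemma}
\begin{proof}
Let $N$ be a $(q-1)$-secant containing $u+v$. It lies in $L\oplus M$ by \eqref{absorb}, and it differs from $L$ and $M$, so it meets neither. Hence $N=\{x+\varphi(x)\mid x\in L\}$ for a linear bijection $\varphi:L\to M$ with $\varphi(u)=v$. As $\pi$ preserves $L$, $M$ and $N$, we have $\varphi(\pi(x))=\pi(\varphi(x))$ for $x\in L$. So $\varphi$ maps $\pi(L)=U\cap L$ onto $\pi(M)=U\cap M$.
\end{proof}

\begin{theorem}\label{normal}
There are a basis $e_1,f_1,\dots,e_k,f_k$ of $V$ and an automorphism $\sigma$ of $\F_q$ with fixed field $\F_2$ such that
\[U=\Big\{\sum_{r=1}^k(x_re_r+x_r^\sigma f_r)\ \Big|\ x_1,\dots,x_k\in\F_q\Big\}.\]
\end{theorem}
\begin{proof}
Since $U$ spans $V$, a proper split subspace misses some vector of $U$. By Lemma \ref{exists} and \eqref{absorb}, it is then disjoint from some $(q-1)$-secant. So we can choose $(q-1)$-secants one after another until $V=L_1\oplus\dots\oplus L_k$. Applying $\pi$ gives
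\[U=(U\cap L_1)\oplus\dots\oplus(U\cap L_k).\]
By Lemma \ref{iso}, each $L_r$ is isomorphic to $L=L_1$. It therefore suffices to find a basis $e,f$ of $L$ with $U\cap L=\{xe+x^\sigma f\mid x\in\F_q\}$, and to carry it over to the other $L_r$.

Let $G$ be the group of isomorphisms $L\to L$. Composing isomorphisms $L\to L_2\to L$ from Lemma \ref{iso}, we see that $G$ is transitive on the $q-1$ non-zero vectors of $U\cap L$. The subgroup $G_0$ fixing both points of $L\setminus D$ has index at most $2$, so on these vectors it has one orbit or two orbits of equal size. As $q-1$ is odd, $G_0$ is transitive.

Let $\langle e\rangle$ and $\langle f\rangle$ be the two points of $L\setminus D$, with $e$ and $f$ scaled so that $e+f\in U$. The group $U\cap L$ has order $q$ and meets both $\langle e\rangle$ and $\langle f\rangle$ trivially. Hence $U\cap L=\{xe+\sigma(x)f\mid x\in\F_q\}$ for an additive permutation $\sigma$ of $\F_q$. For $a\neq0$, some element of $G_0$ maps $e+f$ to $ae+\sigma(a)f$, and its matrix must be $\mathrm{diag}(a,\sigma(a))$. It preserves $U\cap L$, so
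\[\sigma(ax)=\sigma(a)\sigma(x)\quad\text{for all }x\in\F_q.\]
Thus $\sigma$ is a field automorphism. If $\sigma(a)=a$, then $a(e+f)\in U$, and so $a\in\F_2$ because $U$ is scattered.
\end{proof}

\subsection{The coordinates give the pseudoregulus and the spread}\label{spread}
Part (1) of Theorem \ref{main} follows at once from Theorem \ref{normal} and Lemma \ref{model}, with $X=\langle e_1,\dots,e_k\rangle$ and $Y=\langle f_1,\dots,f_k\rangle$.

For part (2), write $a^\sigma=a^{2^i}$, where $\gcd(i,h)=1$. Put $j=i+hd$, where $d$ is the product of the primes that divide $k$ but not $i$. Then $\gcd(j,hk)=1$, and the automorphism $\tau:t\mapsto t^{2^j}$ of $\F_{q^k}$ extends $\sigma$. If $b_1,\dots,b_k$ is an $\F_q$-basis of $\F_{q^k}$, then so is $b_1^\tau,\dots,b_k^\tau$. Hence
\[e_r\mapsto(b_r,0),\qquad f_r\mapsto(0,b_r^\tau)\qquad(r=1,\dots,k)\]
is an $\F_q$-linear identification of $V$ with $\F_{q^k}^2$, and it maps $\Q=U$ onto $\{(t,t^\tau)\mid t\in\F_{q^k}\}$. For the corresponding Desarguesian spread $\S$, the set $\Q$ is the affine part of the translation hyperoval $H(\tau)$ of $\P(\S)$. This proves (2).

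\subsection{The converse follows from Payne's theorem}\label{converse}
Let $H$ be a translation hyperoval of $\PG(2,q^k)$ with axis $\ell_\infty$. Choose coordinates such that $H\cap\ell_\infty=\{(0,1,0),(0,0,1)\}$ and $(1,0,0)\in H$. This choice changes the representation in $\PG(2k,q)$ only by an affine transformation. The affine part $\Q$ of $H$ is the orbit of $0$ under a group of translations, so it is an additive group of order $q^k$. It meets each horizontal and each vertical line at most once, so $H=H(g)$ for an additive permutation $g$.

By Result \ref{payne}, $g(t)=ct^{2^j}$ with $\gcd(j,hk)=1$. Over $\F_q$ this is a semilinear bijection, and its companion automorphism $a\mapsto a^{2^j}$ has fixed field $\F_2$. Lemma \ref{model} now applies to the direction set $L_\Q$, and the proof of Theorem \ref{main} is complete.\hfill$\square$

\section{Small fields and the result of Barwick and Jackson}\label{small}

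\begin{proposition}\label{smallq}
Theorem \ref{main} holds for all $h\geq2$.
\end{proposition}
\begin{proof}
Subsections \ref{spread} and \ref{converse} are valid for $h\geq2$, so we only need Theorem \ref{normal}.

For $q=8$, the only step that fails is the last sentence in the proof of Proposition \ref{skew}. At that point, each of the $73$ lines $n$ of $\alpha$ has $t_n\in\{3,7\}$ points of $D$. From $\sum t_n=9s$ and $\sum t_n(t_n-1)=s(s-1)$ we obtain
\[0=\sum(t_n-3)(t_n-7)=(s-41)^2-148,\]
which is impossible, as $148$ is not a square.

For $q=4$, no line has four points of $D$, so Lemma \ref{cap} is immediate. By \eqref{count}, every plane through three points of $\Q$ contains exactly four. So $U=\Q$ is a scattered group by Lemma \ref{parallelogram}. Then $V=U\oplus\omega U$ for $\omega\in\F_4\setminus\F_2$, and an $\F_2$-basis of $U$ is an $\F_4$-basis of $V$. The same is true of the scattered group displayed in Theorem \ref{normal}, with $x^\sigma=x^2$. Hence a linear bijection of $V$ maps one group onto the other.
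\end{proof}

The following theorem is \cite[Theorem 1.2]{BJ} when $k=2$. For general $k$ it is stated in \cite[Theorem 4.4]{DV}, where it is derived from Theorem \ref{main}. Proposition \ref{smallq} supplies the cases $q=4$ and $q=8$ of that derivation, which Proposition \ref{group} also allows us to shorten.

\begin{theorem}
Let $q>2$ be even and $k\geq2$. Let $\C$ be a set of $q^k$ affine points of $\PG(2k,q)$, and suppose that some planes, called $\C$-planes, are singled out so that:
\begin{itemize}
\item[(A1)] the points of $\C$ in a $\C$-plane form an arc of size $q$;
\item[(A2)] exactly one $\C$-plane passes through two given points of $\C$;
\item[(A3)] exactly one $\C$-plane passes through a given affine point outside $\C$;
\item[(A4)] any other plane through three points of $\C$ contains exactly four.
\end{itemize}
Then $\C$ is the affine part of a translation hyperoval with axis $\ell_\infty$ in $\P(\S)\cong\PG(2,q^k)$, for some Desarguesian spread $\S$ of $H_\infty$.
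\end{theorem}
\begin{proof}
Assume that $0\in\C$. By (A1) and (A2), no three points of $\C$ are collinear. Every affine line therefore has a point outside $\C$, and by (A3) it lies in at most one $\C$-plane.

Let $x,y,z,w\in\C$ be the four points of a plane as in (A4). As observed in the proof of \cite[Proposition 4.3]{DV}, the lines $xy$ and $zw$ are parallel: an affine common point would lie outside $\C$ and on two $\C$-planes. Likewise $xz$ and $yw$ are parallel, so $w=x+y+z$.

The proof of Proposition \ref{group}, with the $\C$-planes as long planes, now shows that $\C$ is a group. It is scattered, so it determines $q^k-1$ directions. If a line $W$ of $H_\infty$ contains two of them, then $\C$ has $4$ or $q$ vectors in $W$, so $W$ contains $3$ or $q-1$ of them. The result follows from Proposition \ref{smallq}.
\end{proof}

\end{document}
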